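# Closed hyperbolic 5-manifolds with $b_1=0$, without a computer

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Chen [C] proved that there exist closed orientable hyperbolic 5-manifolds with $b_1=0$ and volume less than $250000$. His examples are tiled by $117\,964\,800$ copies of a Coxeter prism $P$ and have volume $234124.3\ldots$. I know of no other proof and of no smaller example.

That proof uses a computer to:

- find torsion-free subgroups of index $1\,958\,400$ in the Coxeter group $[5,3,3,3]$, following Long [L];
- compute their abelianizations;
- find 17-colourings of a graph with 272 vertices, which are then compressed by a quadratic residue code;
- test the connectivity of the subgraphs that enter the Choi–Park formula [CP].

We give a proof that can be checked by hand and that halves the volume.

**Theorem.** *There is a closed orientable hyperbolic 5-manifold $M$ with $b_1(M)=0$, tiled by $58\,982\,400$ copies of $P$, of volume $117062.1\ldots$. There is also one with $b_1=0$ and twice this volume. Both volumes are less than $250000$.*

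Two new ideas replace the computations.

1. Reducing the icosians modulo 2 attaches a quadratic form over $\mathbb F_4$ to each cell of the tiling $\{5,3,3,3\}$. These forms are a canonical colouring, so no search and no code are needed.
2. The group $[5,3,3,3]$ contains the reflection group of a right-angled 120-cell in a way compatible with this colouring. This reduces $b_1=0$ to two short calculations over $\mathbb F_4$, Lemmas 4 and 5.

The choice of $P$ and the plan of colouring and then dividing by a symmetry of order 17 are Chen's. The quotient of order $979200$, its subgroup of order 17, and the removal of the last involution by a character come from [L], where they are found by computer. Reduction modulo primes was applied to such Coxeter groups in [EM]. The commensurability underlying the second idea is known [JKRT]. Our fixed-point argument is an elementary version of the degree-one case of [CP]. No result of these five papers is assumed. Chen's further results, such as the isometry classification of his examples, are not treated here.

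## 2. Standard facts and notation

We use basic facts about Coxeter groups freely [D]. In particular, every element of finite order is conjugate into a finite standard parabolic subgroup.

**The prism.** Let $\Gamma=\langle a_1,\dots,a_5,f,g\rangle$ be the Coxeter group whose diagram is a path with labels $5,3,3,3,4,\infty$. It is the reflection group of a compact prism $P\subset\mathbb H^5$, and
$$\operatorname{vol}P=0.001984696\ldots$$
by Emery and Kellerhals [EK]. This published value, also used in [C], is our only numerical input.

**Icosians** [CS, V]. Put $\varphi=(1+\sqrt5)/2$ and $\mathcal O=\mathbb Z[\varphi]$. Let $I$ be the group of 120 unit quaternions whose coordinates are the even permutations of
$$(\pm1,0,0,0),\qquad \tfrac12(\pm1,\pm1,\pm1,\pm1),\qquad \tfrac12(\pm\varphi,\pm1,\pm\varphi^{-1},0).$$
This is the root system $H_4$ and the vertex set of the 600-cell. On $I$, the form $B(u,u')=2\,u\cdot u'$ takes the values $0,\pm1,\pm2,\pm\varphi,\pm\varphi^{-1}$. Two vertices are adjacent exactly when $B=\varphi$.

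The additive group $\mathcal I$ generated by $I$ is a maximal $\mathcal O$-order. We have $\mathcal O/2=\mathbb F_4$. Write $\omega$ for the image of $\varphi$ and $\operatorname{Tr}:\mathbb F_4\to\mathbb F_2$ for the trace. There is a ring isomorphism
$$V:=\mathcal I/2\mathcal I\cong M_2(\mathbb F_4)$$
that takes the norm to the determinant and $I/\{\pm1\}$ bijectively to $SL_2(\mathbb F_4)$. We choose it so that the nilpotent element $1+\mathbf i$ becomes $n=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. We use the same letter for an icosian and its image in $V$.

Write matrices by columns, put $[\xi,\eta]=\det(\xi|\eta)$, and let $\xi_u$ be the first column of $u\in I$. On $V$, the form $B$ is the symplectic form
$$B\big((\xi|\eta),(\xi'|\eta')\big)=[\xi,\eta']+[\xi',\eta].$$
If $\xi_{u'}=\lambda\xi_u$, then $B(u,u')$ reduces to $\lambda+\lambda^{-1}\ne\omega$. So *adjacent elements of $I$ have linearly independent first columns.*

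**The group $G=\langle a_1,\dots,a_5\rangle$.** Give $L=\mathcal I\oplus\mathcal O$ the quadratic form $|y|^2-\varphi t^2$, with polar form $B$. Model $\mathbb H^4$ on the hyperboloid sheet through $o=(0,1)$. A vector $r$ of norm 1 defines the reflection $s_r(x)=x-B(x,r)r$.

The vectors $e_u=(\varphi u,1)$, $u\in I$, have norm 1, and $B(e_u,e_{u'})=1$ for adjacent $u,u'$. They are therefore the outer normals of a regular 120-cell $D$ with centre $o$ and dihedral angle $2\pi/3$.

The group $G$ is the symmetry group of the resulting tiling $\{5,3,3,3\}$, with $a_5=s_{e_1}$. The stabilizer of $o$ is $H=\langle a_1,\dots,a_4\rangle$. This is the symmetry group of $I$, and it contains the maps $y\mapsto uyu'$ for $u,u'\in I$. Thus $G$ preserves $L$. A *root* is a vector $r$ of norm 1 with $s_r\in G$. The roots form one $G$-orbit, since the labels $5,3,3,3$ are odd.

The centres of the cells are the vertices of the dual triangulation. Let $\mathcal T$ be its 1-skeleton. The neighbours of $o$ in $\mathcal T$ are
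$$v_u=s_{e_u}(o)=(2\varphi^2u,\varphi^3),\qquad u\in I,$$
and $v_u,v_{u'}$ are adjacent exactly when $u,u'$ are.

**A splitting of $\Gamma$.** Let $N$ be the right-angled Coxeter group generated by $g$ and by one involution $f_v$ for each vertex $v$ of $\mathcal T$. The only commutation relations are between $f_v$ and $f_{v'}$ for adjacent $v,v'$. Let $G$ permute the $f_v$ and fix $g$. Then
$$\Gamma=N\rtimes G,\qquad f=f_o.$$
Indeed, $G$ is transitive on vertices and on edges. So $N\rtimes G$ is obtained from $G$ by adding involutions $f,g$ subject to $[f,H]=[g,G]=[f,a_5fa_5]=1$. This is the Coxeter presentation of $\Gamma$.

## 3. The manifold

The radical of $B$ on $L/2L$ is $\mathbb F_4o$, and the quotient by it is $V$. Thus $G$ acts on $V$. Bars denote images in $V$ or $\operatorname{End}(V)$. The reflection $s_r$ acts as the transvection $1+B(\cdot,\bar r)\bar r$. Let $K$ be the kernel of this action.

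The group $H$ preserves the quadratic form $Q_o=\det$ on $V$. We can therefore attach to each vertex $v=\gamma o$ the form $Q_v=Q_o\circ\bar\gamma^{-1}$. All these forms have polar form $B$, and $Q_{kv}=Q_v$ for $k\in K$. Since $\bar e_u=\omega u$,
$$Q_{v_u}(x)=\det\big(x+\omega^2B(x,u)u\big)=Q_o(x)+B(x,u)^2.\tag{1}$$

Let $\varepsilon:G\to\mathbb F_2$ be the orientation character. Let $z_v\in K$ be the point reflection of $\mathbb H^4$ in the vertex $v$, so that $z_o(y,t)=(-y,t)$ and $\varepsilon(z_v)=0$.

**Lemma 1.**

(a) *$G/K=Sp(V)$, of order $979200=17\cdot57600$. Moreover $\varepsilon|_K\neq0$.*

(b) *The only nontrivial elements of finite order in $K$ are the $z_v$.*

(c) *The map $k\mapsto(k-1)/2$ induces a $G$-equivariant homomorphism $X:K\to(\operatorname{End}(V),+)$, and $X(z_v)=\mathrm{id}$.*

*Proof.* (a) The maps $x\mapsto uxu'$ are transitive on the nonzero matrices of any given determinant. By (1), $a_5$ changes $\det x$ by $(\operatorname{tr}x)^2$, and matrices of determinant 1 have every trace. So $G$ is transitive on $V\setminus0$. Every transvection is therefore the image of a reflection, and transvections generate $Sp(V)$. The three transvections defined by $x,\omega x,\omega^2x$ have product 1, so $\varepsilon|_K\ne0$.

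(b) An element $k\in K$ of finite order fixes a point, so it preserves a simplex of the triangulation. By (1), the vertices of that simplex carry different forms, so $k$ fixes each of them. We may assume that $k$ fixes $o$. Then $ku=\pm u$ for each $u\in I$. The signs agree on adjacent elements, so $k$ is $1$ or $z_o$.

(c) Adding $\lambda o$ to a vector of $L/2L$ changes its norm by $\omega\lambda^2$. Hence $K$ acts trivially on $L/2L$. Write $k=1+2Y$. Modulo 2, the map $k\mapsto Y$ is additive and $B(Yx,y)=B(x,Yy)$. So $Y$ preserves the radical and descends to $V$. The remaining claims are immediate. ∎

Choose $\sigma\in G$ such that $\bar\sigma$ has order 17. Since 4 has order 4 modulo 17, the algebra $\mathbb F_4[\bar\sigma]$ is a field with 256 elements, and $V$ is a line over it. The trace of an element of this field acting on $V$ is its field trace to $\mathbb F_4$. Choose $A\in\mathbb F_4[\bar\sigma]$ with $\operatorname{tr}A=\omega$, and define
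$$\mu:K\to\mathbb F_2,\qquad\mu(k)=\operatorname{Tr}\operatorname{tr}\big(AX(k)\big).$$
This character is invariant under conjugation by $\sigma$, and $\mu(z_v)=1$ for all $v$. Also fix a $\sigma$-invariant quadratic form $Q_*$ with polar form $B$, for example $\sum_{j=0}^{16}Q_{\sigma^jo}$.

Put $\Delta=N\rtimes K$. For $x\in V$ and $\alpha,\beta\in\mathbb F_2$, define a character $\psi=\psi_{x,\alpha,\beta}:\Delta\to\mathbb F_2$ by
$$\psi(f_v)=\operatorname{Tr}\big(Q_v(x)+Q_*(x)\big)+\beta,\qquad\psi(g)=\alpha+\beta,\qquad\psi|_K=\alpha\mu+\beta\varepsilon.$$
It is well defined because $Q_{kv}=Q_v$. It is additive in $(x,\alpha,\beta)$ because $Q_v+Q_*$ has polar form zero. The parameters can be recovered from $\psi(z_o)$, $\psi(g)$ and the values $\psi(f_of_{v_u})=\operatorname{Tr}B(x,u)$.

These characters thus form a group of order $2^{10}$, which is preserved by $\sigma$. It contains the orientation character $\psi_{0,0,1}$ of the action on $\mathbb H^5$. Set
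$$\Lambda_0=\bigcap_{x,\alpha,\beta}\ker\psi_{x,\alpha,\beta},\qquad\Lambda=\Lambda_0\langle\sigma^2\rangle,\qquad M=\mathbb H^5/\Lambda.$$

**Proposition 2.** *$M$ is a closed orientable manifold tiled by $57600\cdot2^{10}=58\,982\,400$ copies of $P$.*

*Proof.* Since $\sigma^{17}\in\Delta$, we have $\sigma^{34}\in\Lambda_0$. So $[\Lambda:\Lambda_0]=17$, which gives the number of prisms. The group $\Lambda$ preserves orientation. The finite standard parabolic subgroups of $\Gamma$ have orders prime to 17, so it remains to show that $\Lambda_0$ is torsion-free. Suppose $1\ne t\in\Lambda_0$ has finite order.

If $t\in N$, then $t$ is conjugate in $N$ to a product of an even number of distinct commuting generators. These are the $f_v$ for two or four pairwise adjacent vertices. Let $S$ be the sum of their forms. After moving one of the vertices to $o$, formula (1) gives
$$S=B(\cdot,u)^2\quad\text{or}\quad S=B(\cdot,u+u'+u'')^2,$$
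with $u,u',u''$ pairwise adjacent. As $|u+u'+u''|^2=3\varphi^2$ is nonzero modulo 2, we have $S\ne0$. So $\psi_{x,0,0}(t)=\operatorname{Tr}S(x)=1$ for some $x$, a contradiction.

If $t\notin N$, conjugate it into a finite standard parabolic subgroup. By Lemma 1(b), its image in $G$ fixes only one point of $\mathbb H^4$, a vertex of $\mathcal T$. The only vertex of $\mathcal T$ in the fundamental simplex of $G$ is $o$. The parabolic subgroup is therefore $H$, $H\times\langle f\rangle$ or $H\times\langle g\rangle$. Since $t$ preserves orientation, it is conjugate to $z_o$, and hence $N$-conjugate to some $z_v$. Then $\psi_{0,1,0}(t)=1$, again a contradiction. ∎

## 4. A right-angled 120-cell

For $u\in I$, put
$$r_u=\varphi\,\big(u(1+\mathbf i),\,1\big).$$
These vectors have norm 1, and $B(r_u,r_{u'})=2\varphi^2(B(u,u')-\varphi)$. So they are the outer normals of a regular right-angled 120-cell $C$ centred at $o$. Let $F_u$ be the facet with normal $r_u$, and let $R$ be the reflection group of $C$. We call the $R$-translates of $C$ *tiles*, and the mirrors of $R$ *walls*.

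Note that $\bar r_u=\omega(0|\xi_u)$ lies in the plane $\ell=\{(0|\xi)\}\subset V$, on which $B$ vanishes.

**Lemma 3.**

(a) *The $r_u$ are roots. Thus $R$ has finite index in $G$ and fixes $\ell$ pointwise.*

(b) *The vertices of $\mathcal T$ in $C$ are $o$ and its 120 neighbours. Each facet $F_u$ contains four neighbours $v_w$, and their columns $\xi_w$ fill an affine line parallel to $\xi_u$.*

(c) *$K$ permutes the tiles.*

*Proof.* The coordinates of $I$ show that $B(w,1+\mathbf i)\le\varphi^2$ for $w\in I$. Equality holds exactly for the four pairwise adjacent elements
$$\tfrac12(\varphi,1,\pm\varphi^{-1},0),\qquad\tfrac12(1,\varphi,0,\pm\varphi^{-1}).$$

(a) For such a $w$ we have $B(r_1,e_w)=\varphi$. So $s_{e_w}r_1=r_1-\varphi e_w$ has last coordinate zero. It is an icosian of norm 1, so it lies in $I$ and is a root. Hence $r_1$ is a root, and left multiplication by $u$ takes it to $r_u$.

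(b) We have
$$B(v_w,r_u)=2\varphi^3\big(B(u^{-1}w,1+\mathbf i)-\varphi^2\big)\le0.$$
So each $v_w$ lies in $C$ and on exactly four facets, and its stabilizer in $R$ has order 16. Likewise, $F_u$ contains four pairwise adjacent vertices $v_w$. Their columns are distinct and satisfy $[\xi_w,\xi_u]=\omega^2$, so they fill this affine line.

By Gauss–Bonnet,
$$\frac{\operatorname{vol}C}{\operatorname{vol}D}=\frac{1-\frac{120}2+\frac{720}4-\frac{1200}8+\frac{600}{16}}{1-\frac{120}2+\frac{720}3-\frac{1200}4+\frac{600}5}=\frac{17}2.$$
Each $R$-orbit meets $C$ exactly once, so this ratio also equals $\sum1/|\operatorname{Stab}_R(v)|$, summed over the vertices $v$ of $\mathcal T$ in $C$. The vertices already found contribute $1+120/16=17/2$. There are therefore no others.

(c) The restriction $Q_v|_\ell$ is constant on $R$-orbits, and (1) gives
$$Q_o(0|\xi)=0,\qquad Q_{v_w}(0|\xi)=[\xi_w,\xi]^2.\tag{2}$$
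By (b), the centres of the tiles are exactly the vertices with $Q_v|_\ell=0$. This set is $K$-invariant, and the tiles are its Voronoi cells. ∎

**Lemma 4.** *For every nonzero quadratic form $q$ on $\mathbb F_4^2$, the set*
$$S_q=\{u\in I:\operatorname{Tr}q(\xi_u)=1\}$$
*spans a nonempty connected subgraph of the 600-cell.*

*Proof.* We first work in $I/\{\pm1\}=SL_2(\mathbb F_4)$, where adjacency means
$$[\xi,\eta']+[\xi',\eta]=\omega.$$
Given $(\xi|\eta)$ and a vector $\xi'$ independent of $\xi$, exactly one neighbour has first column $\xi'$. So $S_q/\{\pm1\}$ is a covering of the graph
$$\Sigma=\{\xi:\operatorname{Tr}q(\xi)=1\},$$
in which independent vectors are joined. The covering group is $\mathbb F_4$, acting by $\eta\mapsto\eta+t\xi$.

The form $q$ is nonzero on at least three of the five lines of $\mathbb F_4^2$, and $\Sigma$ contains two vectors from each such line. So $\Sigma$ is connected. To show that the covering is connected, it suffices to find two cycles with distinct nonzero holonomies.

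Span three such lines by $\zeta_1,\zeta_2,\zeta_3$, with indices taken modulo 3. Scale these vectors so that their sum is zero and $[\zeta_i,\zeta_{i+1}]=1$. Let $J_i$ be the two-element set of $a\in\mathbb F_4^\times$ with $a^{-1}\zeta_i\in\Sigma$. Parametrize the fibre over $a^{-1}\zeta_i$ by
$$(i,a,t)=\big(a^{-1}\zeta_i\ \big|\ a\zeta_{i+1}+ta^{-1}\zeta_i\big),\qquad t\in\mathbb F_4.$$
Then $(i,a,t)$ and $(i+1,a',t')$ are adjacent exactly when
$$t+t'=\omega aa'+a'^2.$$
The 4-cycle between lines $i$ and $i+1$ thus has holonomy $\omega m_im_{i+1}$, where $m_i\ne0$ is the sum of the two elements of $J_i$. If the $m_i$ are not all equal, we obtain two distinct nonzero holonomies. If they are all equal, then $J_1=J_2=J_3$. In that case the two triangles with constant $a$ have distinct nonzero holonomies $\omega^2a^2$.

So $S_q/\{\pm1\}$ is connected. If $S_q$ were disconnected, it would have two components, exchanged by $-1$. But right multiplication by $\mathbf i$ preserves first columns, so it acts on $S_q$. Its square $-1$ cannot exchange two components. ∎

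**Lemma 5.** *Every root $r$ is fixed by some $k\in K$ with $\varepsilon(k)=0$ and $\mu(k)=1$.*

*Proof.* Write $x\wedge y=B(\cdot,x)y+B(\cdot,y)x$. We first prove:

$(*)$ For each $y\in\bar r^\perp$, some $k\in K$ satisfies $kr=r$, $\varepsilon(k)=0$ and $X(k)=\bar r\wedge y$.

By equivariance we may take $r=(1,0)$. The vectors $r_\pm=\varphi(\mathbf i\pm\mathbf j,1)$ are among the roots $r_u$ and are orthogonal to $r$. They satisfy $r_+=r_-+2d$, where $d=(\varphi\mathbf j,0)$. Hence
$$s_{r_+}-s_{r_-}\equiv2\,(r_-\wedge d)\pmod4.$$
So $k=s_{r_-}s_{r_+}$ lies in $K$. Since $B(r_-,d)$ is divisible by 2,
$$X(k)=\bar r_-\wedge\bar d=\omega^2\,\mathbf i\wedge\mathbf j.$$
In $V$, the elements $\mathbf i,\mathbf j$ are distinct commuting involutions. So $\mathbf i=1+n$ and $\mathbf j=1+\lambda n$ with $\lambda\neq1$. Thus $X(k)=1\wedge n'$ for a nonzero nilpotent matrix $n'$.

Conjugation by $I$ fixes $r$ and is transitive on nonzero nilpotent matrices. Every element of $1^\perp$ has trace zero, so it is a scalar plus a nilpotent. Since $1\wedge1=0$, this proves $(*)$.

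Now let $r$ be any root. The adjoint of $\bar\sigma$ with respect to $B$ is $\bar\sigma^{-1}=\bar\sigma^{16}$, so the adjoint of $A$ is $A^{16}$. For $k$ as in $(*)$ we obtain
$$\mu(k)=\operatorname{Tr}B\big((A+A^{16})\bar r,\ y\big).$$
Suppose this vanishes for all $y\in\bar r^\perp$. Then $(A+A^{16})\bar r=c\bar r$ for some $c\in\mathbb F_4$. Since $\mathbb F_4[\bar\sigma]$ is a field, $A+A^{16}=c$. But then
$$\operatorname{tr}A=A+A^4+A^{16}+A^{64}=c+c^4=0,$$
contrary to the choice of $A$. ∎

## 5. The first Betti number

Let $E_0\triangleleft E$, with $E/E_0$ a finite elementary abelian 2-group. Shapiro's lemma gives
$$H^1(E_0;\mathbb R)=\bigoplus_{\psi:E/E_0\to\mathbb F_2}H^1(E;\mathbb R_\psi).\tag{3}$$
The $\psi$-summand vanishes exactly when every isometric action of $E$ on $\mathbb R$ with linear part $(-1)^\psi$ has a fixed point. Call such an action a *$\psi$-action*.

In a $\psi$-action, an involution with $\psi=0$ acts trivially. An element with $\psi=1$ has a unique fixed point, which is also fixed by every element commuting with it. Recall too that $b_1$ cannot decrease on passing to a subgroup of finite index.

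**Proposition 6.** $b_1(K)=0$.

*Proof.* For $\rho\in R$, the map $\bar\rho-1$ sends $V$ into $\ell$ and kills $\ell$. So $\rho\mapsto\bar\rho-1$ embeds $R/(R\cap K)$ in the additive group $\operatorname{End}(V)$. It takes $s_{r_u}$ to $B(\cdot,\bar r_u)\bar r_u$, which is homogeneous quadratic in $\xi_u$.

Every additive map $\operatorname{End}(V)\to\mathbb F_2$ is $\operatorname{Tr}$ of an $\mathbb F_4$-linear form. Every character of $R/(R\cap K)$ therefore has the form $\psi(s_{r_u})=\operatorname{Tr}q(\xi_u)$, where $q$ is a quadratic form, possibly zero.

In a $\psi$-action, the generators with $\psi=0$ act trivially. The others share a fixed point by Lemma 4, because adjacent generators commute. By (3), $b_1(R\cap K)=0$, and so $b_1(K)=0$. ∎

Let $\Delta'$ be the subgroup of $\Delta$ generated by $K$ and all the $f_v$.

**Proposition 7.** *Let $\psi=\psi_{x,\alpha,\beta}$ with $(x,\beta)\ne(0,0)$. Then $\psi(f_v)=1$ for some $v$, and every $\psi$-action of $\Delta'$ has a fixed point.*

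*Proof.* Let $U=\{v:\psi(f_v)=1\}$. For $v\in U$, let $p(v)\in\mathbb R$ be the fixed point of $f_v$. The function $p$ agrees on adjacent vertices of $U$, and $p(kv)=k\cdot p(v)$ for $k\in K$. It suffices to show that $U$ is nonempty and $p$ is constant.

If $x=0$, then $U$ contains every vertex and we are done. Otherwise
$$U=\{v:\operatorname{Tr}Q_v(x)=c\}$$
for some $c\in\mathbb F_2$. Transforming all the data, including $\sigma$, $A$ and $Q_*$, by an element of $G$, we may assume that $x=(0|\xi)\in\ell$. Then $U$ is $R$-invariant.

*Step 1: $p$ is constant on each tile.* We use Lemma 3(b) and (2). If $c=0$, then $U\cap C$ consists of $o$ and some of its neighbours. If $c=1$, it is $\{v_w:w\in S_q\}$ for $q=[\,\cdot\,,\xi]^2$. In both cases it is nonempty and connected, by Lemma 4 in the second case.

By $R$-invariance, $p$ takes exactly one value $p(C')$ on each tile $C'$. By Lemma 3(c), $p(kC')=k\cdot p(C')$ for $k\in K$.

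*Step 2: ordinary walls.* Call a wall *special* if its root $r$ satisfies $\bar r\in\mathbb F_4x$, and *ordinary* otherwise. This distinction is $R$-invariant.

If $F_u$ lies in an ordinary wall, then $\xi_u$ and $\xi$ are independent. So $[\,\cdot\,,\xi]$ takes every value on the affine line of Lemma 3(b). By (2), $F_u$ contains a vertex of $U$. Hence $p$ agrees on any two tiles adjacent across an ordinary wall.

*Step 3: special walls.* Adjacent elements of $I$ have independent first columns. So every other wall that meets a special wall $\Pi$ is ordinary. By Step 2, the tiles with a facet in $\Pi$ have a common value $p_+$ on one side of $\Pi$ and a common value $p_-$ on the other.

If $\alpha=0$, choose a vertex $v$ of $\mathcal T$ on $\Pi$. The involution $z_v$ exchanges the two sides of $\Pi$ and acts trivially on $\mathbb R$. So $p_+=p_-$.

If $\alpha=1$, apply Lemma 5 to the root of $\Pi$. The resulting element $k$ preserves each side, so it fixes both $p_+$ and $p_-$. Since $\psi(k)=1$, it has only one fixed point. Again $p_+=p_-$.

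Thus $p$ agrees on all adjacent tiles and is constant. ∎

**Proof that $b_1(M)=0$.** Apply (3) to $\Lambda_0\triangleleft\Delta$, and consider a $\psi_{x,\alpha,\beta}$-action of $\Delta$.

Suppose first that $(x,\beta)=(0,0)$, so that all the $f_v$ act trivially. If $\alpha=0$, then $g$ acts trivially, and so does $K$ by Proposition 6. If $\alpha=1$, then $K$ fixes the unique fixed point of $g$.

In all other cases, $\Delta'$ fixes a point by Proposition 7. If $\psi(g)=0$, then $g$ fixes it too. If $\psi(g)=1$, then $\psi|_K$ is $\mu$ or $\varepsilon$, and both are nonzero. The point is then the unique fixed point of $K$. Since $g$ commutes with $K$, it fixes this point.

So $b_1(\Lambda_0)=0$, and hence $b_1(M)=0$. Together with Proposition 2, this proves the first assertion of the Theorem. ∎

## 6. A second example

Let $W=\langle G,f\rangle$. The $\Gamma$-translates of the mirror of $g$ are pairwise disjoint. That mirror has stabilizer $G\times\langle g\rangle$, and the complementary region containing the interior of $P$ has stabilizer $W$. The translates project to a closed embedded totally geodesic hypersurface $Z\subset M$.

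No nonzero $\psi_{x,\alpha,\beta}$ vanishes on $\Delta'$, so $\Lambda_0W=\Gamma$. Hence $M\setminus Z$ is connected, with fundamental group $\Lambda\cap W$. Since $b_1(M)=0$, every component of $Z$ is one-sided.

Let $Z_0$ be the image of the mirror of $g$. Its fundamental group $\Lambda\cap(G\times\langle g\rangle)$ has index at most $4\cdot979200<[\Gamma:\Lambda]$ in $G\times\langle g\rangle$. So $Z$ has another component. Cutting $M$ along that component gives a compact orientable manifold $Y$ with connected totally geodesic boundary.

We claim that every homomorphism $h:\pi_1Y\to\mathbb R$ is zero. By van Kampen's theorem, $\pi_1Y$ is generated by $\Lambda\cap W$ and by elements whose squares lie in $\Lambda\cap W$. It therefore suffices to show that $h$ vanishes on $\Lambda_0\cap W=\Lambda_0\cap\Delta'$.

By (3) and Proposition 7, the action of this group by the translations $h$ extends to a $\psi_{0,1,0}$-action of $\Delta'$. In that action all the $f_v$ act trivially. Choose $k\in K$ with $\varepsilon(k)=\mu(k)=1$, using Lemma 1(a) and multiplying by $z_o$ if necessary. Then $kg\in\pi_1Z_0\subset\pi_1Y$. For $k'\in\Lambda_0\cap K$ we get
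$$h(k')=h\big((kg)k'(kg)^{-1}\big)=h(kk'k^{-1})=-h(k').$$
So a subgroup of finite index in $K$ acts trivially. The action of $\Delta'$ therefore has finite image, and $h=0$.

The fundamental group of the double of $Y$ is generated by two copies of $\pi_1Y$. This double is thus a closed orientable hyperbolic 5-manifold with $b_1=0$ and volume $2\operatorname{vol}M=234124.3\ldots$. The Theorem is proved. ∎
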